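\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[top=2cm, bottom=2cm, left=2.5cm, right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}
\newcommand{\Slab}{\mathrm{Slab}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Truncation and the critical point of loop percolation\\ on $\Z^d$ for $d\geq 3$}
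\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Loop percolation is the random subgraph of $\Z^d$ traced by a Poisson ensemble of random walk loops with intensity $\alpha$ and killing $\kappa\geq0$. For $d\geq3$, Y.~Chang proved that loops of bounded length percolate in a two-dimensional slab once $\alpha$ is strictly above the threshold. We prove that the existence of an infinite cluster suffices for this conclusion, and that $\alpha$ can be lowered at the same time. Hence there is no infinite cluster at the threshold, for every $d\geq3$ and every $\kappa\geq0$, including the massless case $\kappa=0$. We also obtain an explicit, though very slow, rate of decay for the critical one-arm probability, the joint continuity of the percolation probability, and its locally uniform approximation by the truncated models. These results come from a theorem on independent hyperedges in which the intensity of macroscopic hyperedges is only assumed to be bounded along a sequence of scales. The same theorem gives the continuity of the phase transition of long range bond percolation on $\Z^d$, $d\geq2$, at the borderline exponent $2d$. The main external input is the recently proved Kozma--Nitzan inequality.
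\end{abstract}

\section{Introduction}
Percolation by a Poisson ensemble of Markovian loops goes back to Y.~Le Jan \cite{LeJan} and to Le Jan and S.~Lemaire \cite{LL}. On $\Z^d$ with $d\geq3$, Y.~Chang and A.~Sapozhnikov \cite{CS} showed that the phase transition is non-trivial and studied the subcritical phase, and Chang \cite{Chang} described the supercritical phase. Later work on subcritical connectivities and on the comparison of thresholds includes \cite{Vogel,BDKM,Gao}. This paper is about the critical point.

Our notation follows \cite{CS,Chang}. Fix $\kappa\geq0$. Give to each closed nearest neighbour path of $n\geq2$ steps in $\Z^d$ the weight $\frac1n(2d(1+\kappa))^{-n}$. Forgetting the starting point turns such a path into a \emph{loop} $\ell$ of length $|\ell|=n$, and turns the weights into a measure $\mu_\kappa$ on loops. Let $\cL_{\alpha,\kappa}$ be the Poisson point process of intensity $\alpha\mu_\kappa$, and let $\cL_{\alpha,\kappa}^{\leq m}$ consist of its loops of length at most $m$. The edges traversed by the loops split $\Z^d$ into clusters. We write $\theta(\alpha,\kappa)$ for the probability that the cluster of $0$ is infinite, $\theta^{(m)}(\alpha,\kappa)$ for the same probability in $\cL_{\alpha,\kappa}^{\leq m}$, and $\theta_n(\alpha,\kappa)$ for the probability that the cluster of $0$ reaches the boundary of $[-n,n]^d$. The threshold $\alpha_c(\kappa)=\inf\{\alpha:\theta(\alpha,\kappa)>0\}$ is positive and finite \cite{LL,CS}. Finally, $\widetilde\alpha_c^{(m)}(\kappa)$ is the threshold for the loops of $\cL_{\alpha,\kappa}^{\leq m}$ that are contained in
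\[\Slab(m)=\Z_+^2\times\{0,\ldots,m\}^{d-2}.\]

The truncation theorem \cite[Theorem~1.1 ii)]{Chang} says that $\widetilde\alpha_c^{(m)}(\kappa)$ tends to $\alpha_c(\kappa)$. Its proof starts from an intensity at which there is an infinite cluster and makes the truncated model percolate at a slightly \emph{higher} intensity. It therefore says nothing about $\alpha=\alpha_c(\kappa)$. We show that the truncated model percolates at a slightly \emph{lower} intensity.

\begin{theorem}\label{thm:main}
Let $d\geq3$ and $\kappa\geq0$.
\begin{itemize}
\item[i)] For every $\alpha>0$, we have $\theta(\alpha,\kappa)>0$ if and only if $\alpha>\widetilde\alpha_c^{(m)}(\kappa)$ for some $m$. In particular,
\[\theta(\alpha_c(\kappa),\kappa)=0.\]
\item[ii)] There are $c=c(d,\kappa)>0$ and $C=C(d,\kappa)<\infty$ such that for all $n\geq1$,
\[\theta_n(\alpha_c(\kappa),\kappa)\leq C\exp(-c\log^*n),\]
where $\log^*n$ is the number of iterations of the logarithm needed to bring $n$ to a value at most $1$.
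\end{itemize}
\end{theorem}

Part i) contains the truncation theorem of \cite{Chang}, which we do not use. What it adds is the case $\alpha=\alpha_c(\kappa)$, which to our knowledge was open. We do not expect the rate in ii) to be anywhere near optimal. For the massless loop soup on the \emph{metric graph}, the threshold is $1/2$ and the absence of percolation there follows from the coupling with the Gaussian free field \cite{Lupu,CDL}. That coupling is tied to the intensity $1/2$, and the discrete threshold is known to be strictly larger for $d\geq5$ \cite{BDKM}.

Clusters depend on the loops only through their ranges, so it is natural to work in the following setting. A \emph{hyperedge} is a finite set $h\subset\Z^d$ with at least two vertices, and an \emph{intensity} is a function $\nu$ from hyperedges to $[0,\infty)$. Under $\PP_\nu$, the hyperedges are open independently with probabilities $1-e^{-\nu(h)}$, and an open hyperedge connects all of its vertices. Let $\theta(\nu)$ be the probability that the cluster of $0$ is infinite. With $\diam$ the Euclidean diameter, put
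\[\Phi_\nu(n)=\sum_{h:\ h\cap[-n,n]^d\neq\emptyset,\ \diam h>n}\nu(h).\]
We assume:
\begin{itemize}
\item[\textbf{H1}] $\nu$ is invariant under translations, and under permutations and sign changes of the coordinates.
\item[\textbf{H2}] $\nu(\{0,e_1\})>0$, where $e_1=(1,0,\ldots,0)$.
\item[\textbf{H3}] $\liminf_{n\to\infty}\Phi_\nu(n)<\infty$.
\end{itemize}

\begin{theorem}\label{thm:general}
Let $d\geq2$, let $\nu$ satisfy \textbf{\upshape H1}--\textbf{\upshape H3}, and suppose that $\theta(\nu)>0$. Then there are $\lambda\in(0,1)$ and $R<\infty$ such that, with positive $\PP_{\lambda\nu}$-probability, the open hyperedges of diameter at most $R$ contained in $\Slab(R)$ form an infinite cluster.
\end{theorem}

The proof belongs to the line of work opened by G.~Kozma and S.~Nitzan \cite{KN}. They showed that a conjectured gluing inequality can replace sprinkling in the renormalization of G.~Grimmett and J.~Marstrand \cite{GM}, and hence implies $\theta(p_c)=0$ for Bernoulli percolation. The inequality was proved in 2026, for bonds and for hyperedges \cite{Leder,BL,OpenAI}; see also \cite{BR,Gouere,Jorritsma}. The result closest to Theorem~\ref{thm:general} is due to Y.~R.~Pei \cite{Pei}. It concerns bond percolation, under the assumption that the $\liminf$ in \textbf{H3} is \emph{zero}. Massless loops do not have the corresponding property: by scale invariance, loops of diameter of order $n$ occur in a box of side $n$ with a probability that does not tend to zero.

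Here is the difficulty in this borderline regime. As in \cite[Section~4]{Chang}, the long hyperedges can be removed at the price of multiplying failure probabilities by a constant. This constant depends on the ratio between the size of the box and the truncation range, and it has to be compensated by taking large seeds. But the extension lemmas of \cite{KN,OpenAI,Pei} use a number of nested layers that grows with the size of the seeds, and in \cite{Pei} each layer is as thick as the truncation range. The ratio then depends on the seeds, and the choice of parameters becomes circular. We avoid layers altogether. We mark seeds at random and average over the density of the marks (Lemma~\ref{lem:relay}), and we show separately that a cluster cannot cross a shell of width twice the truncation range with few vertices (Lemma~\ref{lem:many}). The ratio can then be chosen to depend on $d$ only.

The other ingredients are adapted from earlier work. Seeds and orthants of faces come from \cite{GM}, and thickened faces appear in \cite{Pei}. The definition of relay points through conditional probabilities, and an exploration that keeps a conditional connection probability high by giving it many chances to recover, come from \cite{KN}; see also \cite{OpenAI}. Our random marks are a form of ghost field, a device used for gluing clusters in \cite{EH}.

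We now state two corollaries. The convergence of $\theta^{(m)}$ to $\theta$ at a fixed supercritical point was observed in \cite{Chang}. It is in fact uniform across the phase transition.

\begin{corollary}\label{cor:cont}
For $d\geq3$, the function $\theta$ is jointly continuous on $[0,\infty)^2$, and $\theta^{(m)}\to\theta$ uniformly on compact subsets of $[0,\infty)^2$. In particular, $\theta$ vanishes on the whole critical curve $\{(\alpha,\kappa_c(\alpha))\}$, where $\kappa_c(\alpha)=\inf\{\kappa\geq0:\theta(\alpha,\kappa)=0\}$.
\end{corollary}

The second corollary is about long range bond percolation, in which the pairs $\{x,y\}$ are open independently with probabilities $1-e^{-\beta J(x-y)}$.

\begin{corollary}\label{cor:LRP}
Let $d\geq2$. Let $J:\Z^d\setminus\{0\}\to[0,\infty)$ be invariant under permutations and sign changes of the coordinates, with $J(e_1)>0$ and
\[\liminf_{n\to\infty}\ n^d\sum_{|x|>n}J(x)<\infty.\]
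Then there is almost surely no infinite cluster at the critical parameter $\beta_c$.
\end{corollary}

For symmetric kernels $J(x)\asymp|x|^{-s}$ and $d\geq2$, this conclusion is due to N.~Berger \cite{Berger} when $d<s<2d$ and to Pei \cite{Pei} when $s>2d$. The exponent $s=2d$ is explicitly left open in \cite{Pei}, and Corollary~\ref{cor:LRP} covers it. In dimension one, the transition at $s=2d$ is discontinuous \cite{AN}.

\emph{Organization of the paper}: Section~\ref{sec:notation} contains the notation and the gluing inequality. Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:i} and~\ref{sec:ii}, and the corollaries in Section~\ref{sec:cor}.

\section{Definition and notation}\label{sec:notation}
The following conventions are used throughout.
\begin{itemize}
\item $|\cdot|$ is the Euclidean norm. For $x\in\Z^d$, we put $B(x,n)=\{y\in\Z^d:|y-x|_\infty\leq n\}$ and $D(x,a)=\{y\in\Z^d:|y-x|\leq a\}$. We omit the centre when it is $0$, and $\partial B(n)=\{y:|y|_\infty=n\}$.
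\item A \emph{bond} is a hyperedge made of two nearest neighbours. A vertex set is \emph{connected} if it is connected in the nearest neighbour graph.
\item For an integer $k\geq1$, a \emph{$k$-cell} is a box $B(x,k)$ with $x\in(2k+1)\Z^d$. The $k$-cells partition $\Z^d$. The bonds of a cell are the bonds contained in it.
\item We identify a configuration $\omega$ with its set of open hyperedges. An \emph{open path} is a sequence of distinct vertices in which any two consecutive ones lie in a common open hyperedge. We write $A\lr A'$ if an open path, possibly with a single vertex, leads from $A$ to $A'$. We put $\cC(O)=\{x:O\lr x\}$.
\item A \emph{finite product configuration} is a random configuration in which the hyperedges are open independently, with probabilities $p_h\in[0,1]$ of which only finitely many are non-zero. It has \emph{range} $\rho$ if $p_h=0$ whenever $\diam h>\rho$.
\item For a family $\cH$ of hyperedges, $\nu(\cH)=\sum_{h\in\cH}\nu(h)$. We put
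\[\tau_\nu(a)=\nu(\{h:0\in h,\ \diam h>a\}).\]
Only finitely many hyperedges of bounded diameter contain $0$. So \textbf{H3} gives $\tau_\nu(0)<\infty$, and hence $\tau_\nu(a)\to0$ as $a\to\infty$. With \textbf{H1}, it also gives $\Phi_\nu(n)<\infty$ for all $n$.
\item To an integer $\rho\geq1$ we attach
\[t=8d\rho,\qquad r=32d^3\rho,\qquad \cH(z)=\{h:h\subset B(z,3r),\ \diam h\leq\rho\}\quad(z\in\Z^d).\]
\item $\exp_j$ is the $j$-th iterate of the exponential function.
\end{itemize}

We use the Kozma--Nitzan inequality in the following form.

\begin{theorem}[{\cite[Proposition~2.1]{OpenAI}}; see also \cite{BL,BR,Jorritsma}]\label{thm:KN}
Consider a finite hypergraph whose hyperedges are open independently, with arbitrary probabilities in $[0,1]$. For every vertex $o$ and all vertex sets $A\neq\emptyset$ and $T$,
\[\PP[o\lr A,\ o\lr T]\geq\PP[o\lr A]\,\min_{a\in A}\PP[a\lr T].\]
\end{theorem}

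It follows that in a finite product configuration, for all finite vertex sets $O$, $A$ and $T$,
\begin{equation}\label{eq:glue}
\PP[O\lr A,\ O\nlr T]\leq\max_{a\in A}\PP[a\nlr T],
\end{equation}
where an empty maximum is $0$. To see this, add a new vertex $o$ and a surely open hyperedge $O\cup\{o\}$. This can only increase the probabilities $\PP[a\lr T]$, and the event on the left becomes $\{o\lr A,\ o\nlr T\}$. Then subtract the inequality of Theorem~\ref{thm:KN} from $\PP[o\lr A]$.

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}
\emph{In this section $d\geq2$, and $\nu$ satisfies \textbf{\upshape H1}--\textbf{\upshape H3}.} The proof passes through a property of the intensity in a single box. It says that a cluster which reaches a ball is likely to reach the concentric ball of half the radius, whatever happens outside the box.

\begin{defn}\label{def:contract}
The intensity $\nu$ is \emph{$(\rho,\eta)$-contracting} if
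\[\PP[O\lr D(z,2r),\ O\nlr D(z,r)]\leq\eta\]
for every $z\in\Z^d$, every finite connected set $O$ with $\#O>\rho$, and every finite product configuration of range $\rho$ such that $p_h=1-e^{-\nu(h)}$ for all $h\in\cH(z)$.
\end{defn}

\begin{lemma}\label{lem:criterion}
For every $\eta\in(0,1)$ there are $\epsilon=\epsilon(d,\eta)>0$ and $C=C(d,\nu(\{0,e_1\}),\eta)<\infty$ with the following property. For every $k\geq1$ there is a positive integer $M\leq\exp_3(Ck^d)$ such that $\nu$ is $(\rho,\eta)$-contracting whenever
\begin{equation}\label{eq:conditions}
\rho\geq M,\qquad M\tau_\nu(\rho/M)\leq\epsilon,\qquad \PP_\nu[B(k)\nlr B(8d\rho)^c]\leq\epsilon\, e^{-(8d)^d\Phi_\nu(\rho)}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:renorm}
There is an absolute constant $\eta_0\in(0,1)$ such that, if $\nu$ is $(\rho,\eta_0)$-contracting for some $\rho$, then the conclusion of Theorem~\ref{thm:general} holds with $R=6r$ and some $\lambda\in(0,1)$.
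\end{lemma}

The theorem follows quickly from these two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\epsilon$ be given by Lemma~\ref{lem:criterion} for $\eta=\eta_0$. By \textbf{H3}, there is $\Phi_*<\infty$ such that $\Phi_\nu(\rho)\leq\Phi_*$ for infinitely many $\rho$. The product measure $\PP_\nu$ is ergodic under translations and $\theta(\nu)>0$, so an infinite cluster exists almost surely. We can therefore fix $k$ with
\[\PP_\nu[B(k)\text{ meets no infinite cluster}]\leq\epsilon\, e^{-(8d)^d\Phi_*}.\]
This fixes $M$. Every sufficiently large $\rho$ with $\Phi_\nu(\rho)\leq\Phi_*$ now satisfies \eqref{eq:conditions}, and Lemma~\ref{lem:renorm} applies.
\end{proof}

We prove two preliminary lemmas in Subsection~\ref{sec:prelim}, Lemma~\ref{lem:criterion} in Subsection~\ref{sec:criterion}, and Lemma~\ref{lem:renorm} in Subsection~\ref{sec:renorm}.

\subsection{Two preliminary lemmas}\label{sec:prelim}
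The first lemma says that a cluster which meets many cells, each of them well connected to a target, is likely to reach that target. It assumes nothing about the position of the cells or the range of the configuration. This is the only place where Theorem~\ref{thm:KN} is used.

\begin{lemma}\label{lem:relay}
Let $\eta,p\in(0,1)$ and $k\geq1$, and put $\delta=\eta^3/150$. There is a positive integer $N\leq\exp_3(C(d,p,\eta)k^d)$, depending only on $d,p,\eta,k$, with the following property. Consider a finite product configuration $\omega$, finite vertex sets $O$ and $T$, and a finite family $\cS$ of $k$-cells. Suppose that for every $Q\in\cS$, each bond of $Q$ is open with probability $p$, and $\PP[Q\nlr T]\leq\delta$. Let $X$ be the number of cells of $\cS$ that meet $\cC(O)$. Then
\[\PP[X\geq N,\ O\nlr T]\leq\eta.\]
\end{lemma}

\begin{proof}
Let $b\leq d(2k+1)^d$ be the number of bonds of a cell. Define
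\[n=\Big\lceil\frac{5}{\eta p^b}\Big\rceil,\qquad \log\frac1{q_0}=\frac{5n}{\eta(1-p)^{bn}},\qquad N=\Big\lceil\frac5{\eta q_0}\Big\rceil.\]
The stated bound on $N$ is immediate from these formulas.

Let $U=(U_Q)_{Q\in\cS}$ be independent uniform variables on $[0,1]$, independent of $\omega$. For $q\in(0,1]$, call $Q\in\cS$ \emph{marked} if $U_Q\leq q$. Let $\omega^q$ be $\omega$ with the bonds of the marked cells removed. Let $X_q$ be the number of marked cells connected to $O$ in $\omega$, and $X'_q$ the number of marked cells connected to $O$ in $\omega^q$.

\emph{Step 1: the choice of $q$.} Given $\omega$, the variable $X_q$ is binomial with parameters $X$ and $q$. For integers $1\leq i\leq x$ we have
\[\int_0^1\binom xi q^i(1-q)^{x-i}\,\frac{\mathrm{d}q}{q}=\frac1i.\]
Hence $\int_0^1\PP[1\leq X_q<n]\,\frac{\mathrm{d}q}q\leq n$, and we can fix $q\in[q_0,1]$ such that
\begin{equation}\label{eq:pigeon}
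\PP[1\leq X_q<n]\leq\frac{n}{\log(1/q_0)}=\frac\eta5(1-p)^{bn}.
\end{equation}

Condition on $(U,\omega^q)$, and suppose that $1\leq X'_q<n$. With probability at least $(1-p)^{bn}$, all bonds of the $X'_q$ marked cells connected to $O$ in $\omega^q$ are closed. In that case $\cC(O)$ is the same in $\omega$ and in $\omega^q$, so $X_q=X'_q$. Thus \eqref{eq:pigeon} gives $\PP[1\leq X'_q<n]\leq\eta/5$.

An open path from $O$ uses no bond of a marked cell before it first enters a marked cell. So $X'_q=0$ implies $X_q=0$, and
\[\PP[X\geq N,\ X'_q=0]\leq(1-q_0)^N\leq e^{-5/\eta}\leq\eta/5.\]
Altogether,
\begin{equation}\label{eq:step1}
\PP[X\geq N,\ X'_q<n]\leq2\eta/5.
\end{equation}

\emph{Step 2: finding a relay.} Let $\xi$ be the states of the bonds of the marked cells. Given $U$, it is independent of $\omega^q$. Call a marked cell $Q$ \emph{full} if all its bonds are open, and \emph{poor} if $\PP[Q\nlr T\mid U,\xi]>\eta/5$. Let $A$ be the union of the marked cells that are full and not poor. It is a function of $(U,\xi)$.

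The event $\{Q\nlr T\}$ does not depend on the bonds of $Q$, since a path from $Q$ to $T$ can be started at its last vertex in $Q$. So, given $U$, the events that a marked cell $Q$ is full and that it is poor depend on disjoint parts of $\xi$. The first has probability $p^b$. The second has probability at most $5\delta/\eta$, by Markov's inequality and the independence of $U$ and $\omega$.

On $\{X'_q\geq n\}$, select $n$ marked cells connected to $O$ in $\omega^q$, by a rule that depends only on $(U,\omega^q)$. Given $(U,\omega^q)$, the probability that none of them is full is $(1-p^b)^n\leq e^{-5/\eta}\leq\eta/5$. The probability that one of them is both full and poor is at most
\[np^b\cdot\frac{5\delta}{\eta}\leq\frac6\eta\cdot\frac{5\delta}\eta=\frac\eta5.\]
If neither happens, one of the selected cells lies in $A$. Therefore
\begin{equation}\label{eq:step2}
\PP[X'_q\geq n,\ O\nlr A]\leq2\eta/5.
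\end{equation}

\emph{Step 3: gluing.} Given $(U,\xi)$, the set $A$ is fixed and $\omega$ is a finite product configuration. Each $a\in A$ is connected to all the vertices of its cell, which is not poor, so $\PP[a\nlr T\mid U,\xi]\leq\eta/5$. By \eqref{eq:glue}, $\PP[O\lr A,\ O\nlr T]\leq\eta/5$. Adding this to \eqref{eq:step1} and \eqref{eq:step2} proves the lemma.
\end{proof}

The second lemma supplies the many cells. A shell may well contain long open hyperedges, but a cluster with few vertices in the shell is unlikely to find one.

\begin{lemma}\label{lem:many}
Let $1\leq M\leq\rho$ be integers, let $a>0$, and put $W=D(a+2\rho)$. Consider a finite product configuration of range $\rho$ with $p_h\leq\nu(h)$ for all $h\subset W$. If $O$ is a finite connected set with $\#O>\rho$, then
\[\PP[O\lr D(a),\ \#(\cC(O)\cap W)\leq M]\leq M\tau_\nu(\rho/M).\]
\end{lemma}

\begin{proof}
If $O$ contains a vertex $x\in D(a+\rho)$, then it contains at least $M+1$ vertices within distance $M$ of $x$. They all lie in $W$, so the event is empty. We may thus assume that $O\cap D(a+\rho)=\emptyset$.

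Reveal all the hyperedges that are not contained in $W$. Then perform at most $M$ rounds of the following kind. Pick a vertex of $W$ that has not been picked before and is connected to $O$ by the open hyperedges revealed so far, and reveal the remaining hyperedges containing it. Stop earlier if there is no such vertex. In each round, the conditional probability of discovering an open hyperedge of diameter larger than $\rho/M$ is at most $\tau_\nu(\rho/M)$. So it is enough to show that the event of the lemma forces such a discovery.

Suppose that the event occurs. Since $\#(\cC(O)\cap W)\leq M$, every vertex of $\cC(O)\cap W$ is picked. Hence every hyperedge that is contained in $W$ and meets $\cC(O)$ is revealed in some round. Let $x_0,\ldots,x_j$ be an open path from $O$ to $D(a)$, and let $x_i$ be its last vertex outside $D(a+\rho)$. Each hyperedge used after $x_i$ contains a vertex of $D(a+\rho)$, so it is contained in $W$. The distinct vertices $x_i,\ldots,x_j$ thus belong to $\cC(O)\cap W$, which gives $j-i<M$. As $|x_i-x_j|>\rho$, one of these hyperedges has diameter larger than $\rho/M$.
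\end{proof}

\subsection{Proof of Lemma~\ref{lem:criterion}}\label{sec:criterion}
Put
\[\eta'=\frac{\eta}{64d^3},\qquad\delta=\frac{\eta'^3}{150},\qquad\epsilon=\delta^{d2^d},\qquad p=1-e^{-\nu(\{0,e_1\})}.\]
Let $N$ be given by Lemma~\ref{lem:relay} for $\eta'$, $p$ and $k$, and let $M=(2k+1)^dN$. Then $dk\leq M\leq\exp_3(Ck^d)$ for a suitable $C$. Suppose that $\rho$ satisfies \eqref{eq:conditions}.

\emph{Step 1: removing the long hyperedges.} Let $E$ be the event that the open hyperedges of diameter at most $\rho$ do not connect $B(k)$ to $B(t)^c$. Let $E'$ be the event that all hyperedges of diameter larger than $\rho$ that meet $B(t)$ are closed. These events are independent under $\PP_\nu$, and $E\cap E'\subset\{B(k)\nlr B(t)^c\}$. The box $B(t)$ is covered by $(8d)^d$ translates of $B(\rho)$, so $\PP_\nu[E']\geq e^{-(8d)^d\Phi_\nu(\rho)}$. By \eqref{eq:conditions}, $\PP_\nu[E]\leq\epsilon$.

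For $1\leq i\leq d$ and $\sigma\in\{-1,1\}^d$, let
\[F_{i,\sigma}=\{y\in B(t+\rho):\ \sigma_iy_i>t,\ \sigma_jy_j\geq0\text{ for all }j\}.\]
Let $E_{i,\sigma}$ be the event that the open hyperedges of diameter at most $\rho$ contained in $B(t+\rho)$ do not connect $B(k)$ to $F_{i,\sigma}$. The $d2^d$ sets $F_{i,\sigma}$ cover $B(t+\rho)\setminus B(t)$. Stopping a path at its first exit from $B(t)$ shows that $\bigcap_{i,\sigma}E_{i,\sigma}\subset E$. The events $E_{i,\sigma}$ are decreasing, and by \textbf{H1} they have the same probability. Harris' inequality gives
\begin{equation}\label{eq:face}
\PP_\nu[E_{i,\sigma}]\leq\epsilon^{1/(d2^d)}=\delta.
\end{equation}

\emph{Step 2: one of these sets leads towards the centre.} Let $x\in\Z^d$ with $|x|\geq r$. Choose $i$ with $|x_i|\geq|x|/\sqrt d$, and $\sigma$ with $\sigma_jx_j\leq0$ for all $j$. For $y\in F_{i,\sigma}$ we have $x\cdot y\leq-t|x|/\sqrt d$. Also $|y|^2\leq4dt^2\leq t|x|/\sqrt d$, because $r\geq4d^{3/2}t$. Hence
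\[|x+y|^2\leq|x|^2-\frac{t|x|}{\sqrt d}\leq\Big(|x|-\frac t{2\sqrt d}\Big)^2.\]
Since $4\rho\leq t/(2\sqrt d)\leq|x|$, we obtain
\begin{equation}\label{eq:descent}
x+F_{i,\sigma}\subset D(|x|-4\rho).
\end{equation}

\emph{Step 3: shrinking the ball.} Take $z$, $O$ and a configuration as in Definition~\ref{def:contract}. By translation, we may assume that $z=0$. We claim that for $r+\rho\leq a\leq2r$,
\begin{equation}\label{eq:shrink}
\PP[O\lr D(a),\ O\nlr D(a-\rho)]\leq2\eta'.
\end{equation}
Summing \eqref{eq:shrink} over the $32d^3$ values $a=r+\rho,r+2\rho,\ldots,2r$ proves the lemma.

Let $W=D(a+2\rho)$ and $T=D(a-\rho)$, and let $\cS$ be the family of $k$-cells that meet $W$. Consider $Q=B(x,k)\in\cS$. Since $dk\leq\rho$, we have $|x|\leq a+3\rho$. Thus $Q\subset B(x,t+\rho)\subset B(3r)$, and every hyperedge of diameter at most $\rho$ contained in $B(x,t+\rho)$ is open with the same probability as under $\PP_\nu$. In particular, the bonds of $Q$ are open with probability $p$. If $|x|\leq a-\rho$, then $Q$ meets $T$. Otherwise $|x|\geq r$, and \eqref{eq:descent} provides $(i,\sigma)$ with $x+F_{i,\sigma}\subset T$. By \eqref{eq:face}, we have $\PP[Q\nlr T]\leq\delta$ in both cases.

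If $\#(\cC(O)\cap W)>M$, then $\cC(O)$ meets at least $N$ cells of $\cS$. So Lemma~\ref{lem:relay} gives
\[\PP[\#(\cC(O)\cap W)>M,\ O\nlr T]\leq\eta'.\]
As $W\subset B(3r)$, Lemma~\ref{lem:many} and \eqref{eq:conditions} give
\[\PP[O\lr D(a),\ \#(\cC(O)\cap W)\leq M]\leq\epsilon\leq\eta'.\]
Together, these two bounds prove \eqref{eq:shrink}.\qed

\subsection{Proof of Lemma~\ref{lem:renorm}}\label{sec:renorm}
Fix $\gamma\in(0,1/10)$ so small that oriented site percolation on $\Z_+^2$ with parameter $1-10\gamma$ survives with positive probability; see \cite{Durrett}. Fix an integer $K\geq1$ with $(1-\gamma^2)^K\leq\gamma$, and put
\[s=13,\qquad L=sK,\qquad \eta=\frac{\gamma^2}{2L},\qquad\eta_0=\frac\eta2.\]

Suppose that $\nu$ is $(\rho,\eta_0)$-contracting. Choose $\lambda\in(0,1)$ with $(1-\lambda)\nu(\cH(0))\leq\eta_0$. The states of the hyperedges of $\cH(z)$ under $\PP_\nu$ and under $\PP_{\lambda\nu}$ can be coupled so that they differ with probability at most $\eta_0$. Hence $\lambda\nu$ is $(\rho,\eta)$-contracting. From now on, $\omega$ has law $\PP=\PP_{\lambda\nu}$, and $O=D(r)$. This set is connected and has more than $\rho$ vertices.

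\emph{Step 1: routes.} A \emph{route} is a sequence $z_0=0,z_1,z_2,\ldots$ with increments in $\{re_1,re_2\}$. Given a route, let $\cH_j=\bigcup_{i\leq j}\cH(z_i)$, let $\cF_j$ be generated by the states of the hyperedges of $\cH_j$, and put
\[G_j=\{O\lr D(z_j,r)\text{ in }\omega\cap\cH_j\}\in\cF_j,\qquad Y_j=\PP[G_{j+s}\mid\cF_j].\]
The event $G_0$ is certain. If $l\geq i+s$, then $|z_l-z_{i'}|_\infty\geq7r$ for all $i'\leq i$, so $\cH(z_l)$ is disjoint from $\cH_i$. Given $\cF_i$, the configuration $\omega\cap\cH_l$ is therefore of the type considered in Definition~\ref{def:contract}, with $z=z_l$. The same is true for every $l\geq1$ without conditioning. Since $D(z_{l-1},r)\subset D(z_l,2r)$, we get
\begin{equation}\label{eq:onestep}
\PP[G_{l-1}\setminus G_l]\leq\eta\quad(l\geq1),\qquad\qquad\PP[G_{l-1}\setminus G_l\mid\cF_i]\leq\eta\quad(l\geq i+s).
\end{equation}
The first bound gives $\EE[1-Y_L]\leq(L+s)\eta\leq\gamma^2$, and so
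\begin{equation}\label{eq:start}
\PP[Y_L<1-\gamma]\leq\gamma.
\end{equation}

\emph{Step 2: recovery of the conditional probability.} We show that for every $j\geq0$,
\begin{equation}\label{eq:recover}
\PP[Y_{j+2L}<1-\gamma\mid\cF_j]\leq1-Y_j+4\gamma.
\end{equation}
Write $n=j+2L$. By the second bound in \eqref{eq:onestep}, for $j\leq i\leq n$,
\begin{equation}\label{eq:chain}
\PP[\text{one of }G_{i+s},\ldots,G_{n+s}\text{ fails}\mid\cF_i]\leq1-Y_i+2L\eta=1-Y_i+\gamma^2.
\end{equation}
Let $I$ be the first $i\in\{j+s,j+2s,\ldots,j+Ks\}$ with $Y_i\geq1-\gamma^2$, and let $I=\infty$ if there is none. On $\{I=i\}\in\cF_i$, the bound \eqref{eq:chain} gives $\EE[1-Y_n\mid\cF_i]=\PP[G_{n+s}^c\mid\cF_i]\leq2\gamma^2$. By Markov's inequality,
\begin{equation}\label{eq:finiteI}
\PP[I<\infty,\ Y_n<1-\gamma\mid\cF_j]\leq2\gamma.
\end{equation}
For $0\leq u\leq K$, let
\[E_u=\bigcap_{l=1}^u\big(\{Y_{j+ls}<1-\gamma^2\}\cap G_{j+(l+1)s}\big)\in\cF_{j+(u+1)s}.\]
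Conditioning on $\cF_{j+us}$ shows that $\PP[E_u\mid\cF_j]\leq(1-\gamma^2)\PP[E_{u-1}\mid\cF_j]$. Hence $\PP[E_K\mid\cF_j]\leq\gamma$. If $I=\infty$ and $E_K$ fails, then one of $G_{j+s},\ldots,G_{n+s}$ fails. Using \eqref{eq:chain} with $i=j$, we obtain
\[\PP[I=\infty\mid\cF_j]\leq\gamma+1-Y_j+\gamma^2.\]
With \eqref{eq:finiteI}, this proves \eqref{eq:recover}.

\emph{Step 3: the exploration.} Place each $v\in\Z_+^2$ at the point $2Lr(v_1e_1+v_2e_2)$, and draw the edges of $\Z_+^2$ as straight segments. Each edge consists of two closed \emph{half-edges}, one attached to each endpoint. Half-edges attached to different vertices are at $|\cdot|_\infty$-distance at least $Lr$, unless they are the two halves of one edge.

An oriented path $\pi$ of $k\geq1$ steps from $0$ in $\Z_+^2$ determines a route $z_0,\ldots,z_{2kL}$. The midpoint of its last edge has index $j=(2k-1)L$. We put $\cH[\pi]=\cH_j$, and we call $\pi$ \emph{good} if $Y_j\geq1-\gamma$. This makes sense because $j+s\leq2kL$, and it depends only on the states of the hyperedges of $\cH[\pi]$. The path with no step is declared good, with $\cH[\pi]=\emptyset$. By \eqref{eq:start} and \eqref{eq:recover}, if $\pi'$ extends $\pi$ by one step, then
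\begin{equation}\label{eq:extend}
\PP\big[\pi'\text{ is not good}\mid\omega\cap\cH[\pi]\big]\leq5\gamma\qquad\text{on }\{\pi\text{ is good}\}.
\end{equation}

Go through the vertices of $\Z_+^2$ in a fixed order in which $v_1+v_2$ is non-decreasing. The origin is \emph{active}, and $\pi_0$ is the path with no step. A vertex $v\neq0$ is active if one of its two predecessors has been declared \emph{successful}. In that case, choose such a predecessor $u$ by a fixed rule, and let $\pi_v$ be $\pi_u$ followed by $v$. When the turn of an active vertex $v$ comes, reveal $\cH[\pi']$ for both one-step extensions $\pi'$ of $\pi_v$, and declare $v$ successful if both are good. Inactive vertices are skipped. By construction, when the turn of an active $v$ comes, $\cH[\pi_v]$ has been revealed and $\pi_v$ is good.

We check that no hyperedge $h\in\cH[\pi']\setminus\cH[\pi_v]$ has been revealed before the turn of $v$. This is clear for $v=0$. For $v\neq0$, we have $h\in\cH(z')$ for some $z'$ on a half-edge attached to $v$. This half-edge belongs either to the edge $uv$ or to an edge leaving $v$. If $h$ had been revealed, then $h\in\cH(z)$ for some $z\in r\Z^d$ on a half-edge attached to an earlier vertex $w$. As $|z-z'|_\infty\leq6r<Lr$, the two half-edges would form one edge. The edges leaving $v$ lead to later vertices, so this edge would be $uv$, with $w=u$. Then $h\in\cH[\pi_v]$, a contradiction.

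Consequently, by \eqref{eq:extend}, each active vertex is successful with conditional probability at least $1-10\gamma$ given the past. The set of successful vertices therefore stochastically dominates the cluster of $0$ in oriented site percolation with parameter $1-10\gamma$. With positive probability, there are arbitrarily long good paths.

\emph{Step 4: conclusion.} Let $\pi$ be a good path, and let $j$ be the index of the midpoint of its last edge. Since $Y_j>0$, some configuration that agrees with $\omega$ on $\cH_j$ contains an open path from $O$ to $D(z_{j+s},r)$ using only $\cH_{j+s}$. Follow this path until it ends or is about to use a hyperedge outside $\cH_j$. This shows that $\omega\cap\cH_j$ connects $O$ to a vertex of $B(z_j,(s+3)r)$. All hyperedges of $\cH_j$ have diameter at most $\rho$ and lie in $\Slab(6r)-(3r,\ldots,3r)$. So, if there are arbitrarily long good paths, some vertex of the finite set $O$ lies in an infinite cluster of such hyperedges. Translation invariance completes the proof.\qed

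\section{Proof of Theorem~\ref{thm:main} i)}\label{sec:i}
Let $d\geq3$. We need two facts about the loop measure. First, by transience, the loops through a given vertex have finite $\mu_0$-measure. Second, by \cite[Lemma~2.7]{CS} and the capacity estimate for boxes (see also \cite[Section~4]{Chang}), for integers $n\geq1$ and $n'\geq2n$,
\begin{equation}\label{eq:annulus}
\mu_0(\ell\text{ meets both }B(n)\text{ and }\partial B(n'))\leq C(d)\,(n/n')^{d-2}.
\end{equation}
Both facts also hold for $\mu_\kappa$, since $\mu_\kappa\leq\mu_0$. Define
\[\nu_{\alpha,\kappa}(h)=\alpha\mu_\kappa(\text{the set of vertices of }\ell\text{ is }h),\]
and define $\nu_{\alpha,\kappa}^{\leq m}$ in the same way, using only loops of length at most $m$. Declare $h$ open when it is the vertex set of some loop of $\cL_{\alpha,\kappa}$. The resulting configuration has law $\PP_{\nu_{\alpha,\kappa}}$, and its clusters are the loop clusters. The same holds for the truncated model, and inside a slab.

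\begin{lemma}\label{lem:loops}
For $\alpha>0$ and $\kappa\geq0$, the intensity $\nu=\nu_{\alpha,\kappa}$ satisfies \textbf{\upshape H1}--\textbf{\upshape H3}. Moreover, $\sup_n\Phi_\nu(n)\leq C(d)\alpha$, and $\tau_\nu(a)\leq C(d)\alpha/a$ for all $a\geq1$.
\end{lemma}

\begin{proof}
\textbf{H1} is clear, and the loops of length two give \textbf{H2}. For $n\geq5\sqrt d$, cover $B(n)$ by a bounded number of boxes $B(x,n_1)$, where $n_1=\lfloor n/(5\sqrt d)\rfloor$. A loop of diameter larger than $n$ that meets $B(x,n_1)$ must also meet $x+\partial B(2n_1)$. So \eqref{eq:annulus} bounds $\Phi_\nu(n)$. A loop through $0$ of diameter larger than $a\geq4\sqrt d$ meets $B(1)$ and $\partial B(\lfloor a/(2\sqrt d)\rfloor)$. So \eqref{eq:annulus} gives $\tau_\nu(a)\leq C\alpha a^{2-d}\leq C\alpha/a$. Smaller values of $n$ and $a$ are covered by the first fact above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} i)]
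Suppose that $\theta(\alpha,\kappa)>0$. Let $\lambda$ and $R$ be given by Theorem~\ref{thm:general} for $\nu=\nu_{\alpha,\kappa}$, and take $\alpha'\in(\lambda\alpha,\alpha)$. For each $h$, the number $\nu_{\alpha',\kappa}^{\leq m}(h)$ increases to $(\alpha'/\alpha)\nu(h)$ as $m\to\infty$. Up to translation, there are finitely many hyperedges of diameter at most $R$. So for some $m\geq R$, all of them satisfy $\nu_{\alpha',\kappa}^{\leq m}(h)\geq\lambda\nu(h)$. The loops of $\cL_{\alpha',\kappa}^{\leq m}$ contained in $\Slab(m)$ then percolate, and $\widetilde\alpha_c^{(m)}(\kappa)\leq\alpha'<\alpha$.

The converse is immediate, and it shows that $\widetilde\alpha_c^{(m)}(\kappa)\geq\alpha_c(\kappa)$ for all $m$. Hence $\theta(\alpha_c(\kappa),\kappa)=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} ii)}\label{sec:ii}
Let $\alpha=\alpha_c(\kappa)$ and $\nu=\nu_{\alpha,\kappa}$. The constants in this section depend on $d$ and $\kappa$. No intensity $\lambda\nu$ with $\lambda<1$ percolates. So, by Lemma~\ref{lem:renorm}, there is no $\rho$ for which $\nu$ is $(\rho,\eta_0)$-contracting.

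Apply Lemma~\ref{lem:criterion} with $\eta=\eta_0$ and any $k\geq1$. By Lemma~\ref{lem:loops}, the first two conditions in \eqref{eq:conditions} hold for $\rho=C_1M^2$, where $C_1$ is a large integer that does not depend on $k$. The third condition must therefore fail. Since $\Phi_\nu$ is bounded, there are $c_1>0$ and $C_2\geq1$ such that
\begin{equation}\label{eq:crit}
\PP_\nu[B(k)\lr B(f(k))^c]\leq1-c_1\quad\text{for all }k\geq1,\qquad\text{where }f(k)=\lceil\exp_3(C_2k^d)\rceil.
\end{equation}

Let $k_0=1$ and $k_{j+1}=f(k_j)^2$. Let $\cA_j$ be the set of loops that meet $B(f(k_j))$ and are not contained in $B(k_j)$. Let $\cA'_j$ consist of the loops of $\cA_j$ that are contained in $B(k_{j+1})$. The sets $\cA'_j$ are pairwise disjoint, and by \eqref{eq:annulus},
\[\alpha\mu_\kappa(\cA_j\setminus\cA'_j)\leq C/f(k_j)\leq C2^{-j}.\]

Let $n>k_{2J}$ for some integer $J\geq1$, and suppose that $0\lr\partial B(n)$. For each $j<2J$, consider the part of a connecting path between its last visit to $B(k_j)$ and its next exit from $B(f(k_j))$. It uses only loops of $\cA_j$. Hence, either $\cL_{\alpha,\kappa}$ has a loop in $\bigcup_{j\geq J}(\cA_j\setminus\cA'_j)$, or for every $J\leq j<2J$ its loops in $\cA'_j$ connect $B(k_j)$ to $B(f(k_j))^c$. The latter $J$ events are independent, so \eqref{eq:crit} gives
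\[\theta_n(\alpha,\kappa)\leq C2^{-J}+(1-c_1)^J.\]
For large $k$ we have $f(k)^2\leq\exp_4(k)$. Thus $\log^*k_j\leq4j+C$, and for large $n$ we may take $J\geq\frac18\log^*n-C$. This proves the stated bound, after adjusting $C$ to cover the remaining values of $n$.\qed

\section{Proof of Corollaries~\ref{cor:cont} and~\ref{cor:LRP}}\label{sec:cor}
\begin{proof}[Proof of Corollary~\ref{cor:cont}]
Write $\theta^{(\infty)}=\theta$. By compactness, continuity and locally uniform convergence both follow once we show that
\[\theta^{(m_i)}(\alpha_i,\kappa_i)\to\theta(\alpha,\kappa)\]
whenever $(\alpha_i,\kappa_i)\to(\alpha,\kappa)$ in $[0,\infty)^2$ and $m_i\to\infty$, the value $m_i=\infty$ being allowed.

The event $\{0\lr\partial B(n)\}$ depends only on the loops that meet $B(n)$. These have finite $\mu_0$-measure, so on this set of loops $\alpha_i\mu_{\kappa_i}$ converges to $\alpha\mu_\kappa$ in total variation, by dominated convergence. Hence $\limsup_i\theta^{(m_i)}(\alpha_i,\kappa_i)\leq\theta_n(\alpha,\kappa)$ for every $n$. Letting $n\to\infty$ gives the upper bound.

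For the lower bound, we may assume that $\theta(\alpha,\kappa)>0$. Let $\cL^j=\cL^{\leq j}_{(1-1/j)\alpha,\kappa}$, coupled in the usual way so that $\cL^j$ increases to $\cL_{\alpha,\kappa}$. By Theorem~\ref{thm:main} i) and ergodicity, some $\cL^{j_0}$ almost surely has an infinite cluster. The infinite cluster of $\cL_{\alpha,\kappa}$ is almost surely unique (\cite[Proposition~3.3]{CS}; see also \cite{GKN}). If it contains $0$, then finitely many loops join $0$ to an infinite cluster of $\cL^{j_0}$, and these loops all belong to $\cL^j$ for large $j$. Therefore $\theta^{(j)}((1-1/j)\alpha,\kappa)\to\theta(\alpha,\kappa)$. For fixed $j$ and large $i$, we have $m_i\geq j$ and
\[\alpha_i(1+\kappa_i)^{-l}\geq(1-1/j)\,\alpha\,(1+\kappa)^{-l}\qquad\text{for all }l\leq j.\]
So $\cL^{\leq m_i}_{\alpha_i,\kappa_i}$ stochastically dominates $\cL^j$, and the lower bound follows.

The last assertion holds because the zero set of a continuous function is closed.
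\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LRP}]
Since $d\geq2$ and $J(e_1)>0$, comparison with nearest neighbour percolation gives $\beta_c<\infty$. Suppose that there is an infinite cluster at $\beta_c$ with positive probability, so that $\beta_c>0$. Let $\nu(\{x,y\})=\beta_cJ(x-y)$, and let $\nu$ vanish on larger hyperedges. Then \textbf{H1} and \textbf{H2} hold, and so does \textbf{H3}, because
\[\Phi_\nu(n)\leq\beta_c(2n+1)^d\sum_{|x|>n}J(x).\]
By Theorem~\ref{thm:general}, the model percolates at $\lambda\beta_c$ for some $\lambda<1$. This contradicts the definition of $\beta_c$.
\end{proof}

\end{document}
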